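\documentclass{article}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\id}{\mathrm{id}}

\title{Mean-Field Correlated Equilibria in $N$-Player Games:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Equilibria of Mean-Field games are computed for an infinite population and then used in a finite one. Muller et al.\ justified this for correlated and coarse correlated equilibria: in a Lipschitz game with $N$ players, the loss of optimality is $O(N^{-1/2})$ for finitely supported correlation devices and $O(N^{-1/4})$ in general. In this work, we derive their theorem from one telescoping sum and the variance of an average. The proof needs no propagation-of-chaos estimate, coupling or Gronwall inequality. It gives the optimal rate $O(N^{-1/2})$ for \emph{all} devices, with a constant that depends only on the game, which answers a question they left open. The same sum gives the rate $O(1/N)$ in smooth games.
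\end{abstract}

\tableofcontents

\section{Introduction}

A game with many players has too many joint states to be solved directly. Mean-Field games~\cite{lasry,huang} replace the players by their distribution, and the solution of this limit model is then handed back to the finite population. The method rests on a guarantee that the solution is still nearly an equilibrium there.

For correlated equilibria, Campi and Fischer~\cite[Section~7]{campi} showed that the error vanishes as the number $N$ of players grows. Muller et al.~\cite{muller} introduced Mean-Field coarse correlated equilibria and made the guarantee quantitative for both notions. This optimality theorem, stated in three parts in their Section~5.3, is the subject of the present paper. With Lipschitz rewards and transitions, they obtain an error $O(N^{-1/2})$ when the correlation device is a finite sum of Dirac masses, with a constant depending on the device. For other devices they obtain $O(N^{-1/4})$, and ask whether this can be improved. For Nash equilibria of the same class of games, Yardim, Goldman and He~\cite{ygh} proved the rate $N^{-1/2}$; see also~\cite{yh}. These quantitative proofs start by showing that the empirical flow stays close to the Mean-Field flow, as does the classical coupling method~\cite{sznitman}.

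We skip that step. We regard a player's policy as part of their state, and evaluate the value function of the infinite population along the trajectory of the finite one. A recommendation and a deviation are then both initial conditions, so a single function serves all devices and all deviations. Testing a finite system against a function of its limit dynamics is a known idea. It underlies the generator comparisons of Kolokoltsov and coauthors~\cite{kly,bhk}, who obtain $1/N$-Nash equilibria in smooth continuous-time games, and the master equation approach~\cite{cdll}. The closest discrete-time argument is that of Gast, Latella and Massink~\cite{glm} for smooth population models without control; they also note that classes of agents can be absorbed into the state. Our contribution is to reduce the optimality theorem to one identity of this kind. More precisely:
\begin{itemize}
    \item We give a self-contained proof of the optimality theorem of~\cite{muller} in about a page.
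    \item We obtain the rate $N^{-1/2}$ uniformly over correlation devices, and show that it cannot be improved.
    \item We read off from the same identity the rate $1/N$ for smooth games, and uniform convergence for continuous ones.
\end{itemize}

Section~\ref{sec:notions} recalls the equilibrium notions. Section~\ref{sec:main} contains the whole proof and compares it with earlier ones. Section~\ref{sec:properties} and the appendices are complements on which the proof does not rely. In particular, Appendix~\ref{app:omd} treats the other headline result of~\cite{muller}, the no-regret property of Online Mirror Descent. It has a short proof when transitions do not depend on the population, and fails in general when they do.

\section*{Notations}

\noindent\textbf{Setting.} For a finite set $S$, we view the set $\Delta(S)$ of distributions on $S$ as a subset of $\mathbb{R}^S$, with Euclidean norm $\|\cdot\|$. A game has finite state and action sets $\X$ and $\A$, times $t=0,\dots,T-1$, an initial law $\mu_0\in\Delta(\X)$, rewards $r(x,a,\mu)\in\mathbb{R}$ and transitions $p(\cdot\mid x,a,\mu)\in\Delta(\X)$, where $\mu\in\Delta(\X)$. Both $r$ and $p$ may also depend on $t$, which we leave implicit.

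\medskip
\noindent\textbf{Policy.} We write $\Pi$ for the finite set of deterministic policies $\pi=(\pi_t:\X\to\A)_t$. Nothing changes if $\Pi$ is restricted to stationary policies.

\medskip
\noindent\textbf{Payoff.} A player who uses $\pi$ against a flow $\mu=(\mu_t)_t$ starts at $X_0\sim\mu_0$, moves to $X_{t+1}\sim p(\cdot\mid X_t,\pi_t(X_t),\mu_t)$, and earns
\[
    J(\pi,\mu)=\E\sum_{t<T} r(X_t,\pi_t(X_t),\mu_t).
\]
The flow $\mu(\nu)$ generated by $\nu\in\Delta(\Pi)$ is defined forward in time: $\mu_t(\nu)$ is the law of $X_t$ for a player who draws $\pi\sim\nu$ and uses it against $(\mu_s(\nu))_{s<t}$.

\medskip
\noindent\textbf{Policy swap.} $\mathcal{U}_{CE}$ is the set of all maps $u:\Pi\to\Pi$, and $\mathcal{U}_{CCE}$ is the set of constant ones. The identity map is $\id$.

\section{Notions of Correlated Equilibrium}\label{sec:notions}

We follow~\cite[Sections~3 and~5.1]{muller}. A \emph{correlation device} is a probability measure $\rho$ on $\Delta(\Pi)$. It draws $\nu\sim\rho$, and privately recommends to each player an independent sample from $\nu$. In the infinite population, a player who applies the swap $u$ to their recommendation earns, given $\nu$,
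\[
    G(u,\nu)=\E_{\pi\sim\nu}\,J(u(\pi),\mu(\nu)).
\]

\begin{definition}[Corresponding $N$-player game]
The players start at independent states $X^1_0,\dots,X^N_0$ of law $\mu_0$. At time $t$, their rewards and transitions are evaluated at $\mu^N_t=\frac1N\sum_i\delta_{X^i_t}$, and they move independently given the past. We write $G^N(u,\nu)$ for the expected total reward of player~1 when $\pi^1,\dots,\pi^N$ are drawn independently from $\nu$ and the players use $u(\pi^1),\pi^2,\dots,\pi^N$.
\end{definition}

By symmetry, it suffices to consider deviations of player~1.

\begin{definition}[(Coarse) correlated equilibrium]
Let $\epsilon\ge0$. A device $\rho$ is an \textbf{$\epsilon$-Mean-Field (coarse) correlated equilibrium} if
\[
    \E_{\nu\sim\rho}\,[G(u,\nu)-G(\id,\nu)]\le\epsilon\qquad\text{for all } u\in\mathcal{U}_{(C)CE}.
\]
It is an \textbf{$\epsilon$-(coarse) correlated equilibrium of the $N$-player game} if this holds with $G^N$ in place of $G$.
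\end{definition}

Passing to $N$ players therefore increases $\epsilon$ by at most
\begin{equation}\label{eq:loss}
    \sup_{u,\nu}|G^N(u,\nu)-G(u,\nu)|+\sup_{\nu}|G^N(\id,\nu)-G(\id,\nu)|,
\end{equation}
for both notions and for every device.

\section{From Mean-Field Equilibria to \texorpdfstring{$N$}{N}-Player Equilibria}\label{sec:main}

We bound~\eqref{eq:loss} first when transitions do not depend on the population, and then in general. The general proof does not use the special case. Both use only the following standard estimate, in which $\eta_N=1/\sqrt N+\sqrt2/N$.

\begin{lemma}[Variance of an average]\label{lem:var}
Let $Z_1,\dots,Z_N$ be independent random elements of $\Delta(S)$ with average $\bar Z$, and let $z\in\Delta(S)$. Then $(\E\|\bar Z-z\|^2)^{1/2}$, and hence $\E\|\bar Z-z\|$, is at most
\begin{itemize}
    \item[(a)] $1/\sqrt N$ if $\E\bar Z=z$;
    \item[(b)] $\eta_N$ if $\E Z_i=z$ for all $i\ge2$.
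\end{itemize}
\end{lemma}
\begin{proof}
By independence and $\|Z_i\|\le1$, we have $\E\|\bar Z-\E\bar Z\|^2=N^{-2}\sum_i\E\|Z_i-\E Z_i\|^2\le1/N$. In case~(b), add $\|\E\bar Z-z\|=\|\E Z_1-z\|/N\le\sqrt2/N$.
\end{proof}

\subsection{The Special Case of Population-Independent Dynamics}

Here~\cite{muller} gives an explicit constant, which we recover by a condensed form of the same argument.

\begin{theorem}\label{thm:indep}
Let $\rho$ be an $\epsilon$-Mean-Field (coarse) correlated equilibrium, and assume that
\begin{itemize}
    \item $r$ is $\gamma_r$-Lipschitz in $\mu$, and
    \item $p$ does not depend on $\mu$.
\end{itemize}
Then $\rho$ is an $\big(\epsilon+\frac{2\gamma_rT}{\sqrt N}(1+\frac1{\sqrt{2N}})\big)$-(coarse) correlated equilibrium of the $N$-player game.
\end{theorem}
\begin{proof}
Given $\nu$, the players are independent and each moves as in the Mean-Field game. Hence $|G^N(u,\nu)-G(u,\nu)|\le\gamma_r\sum_{t<T}\E\|\mu^N_t-\mu_t(\nu)\|$. Lemma~\ref{lem:var} with $Z_i=\delta_{X^i_t}$ bounds the two terms of~\eqref{eq:loss} by $\gamma_rT\eta_N$ and $\gamma_rT/\sqrt N$.
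\end{proof}

\subsection{General Dynamics and General Devices}

The next statement contains the other two parts of the optimality theorem of~\cite{muller}.

\begin{theorem}[$N$-player optimality]\label{thm:main}
Assume that $r$ and $p$ are Lipschitz in $\mu$. There is a constant $C$, depending only on the game, such that for all $N\ge1$ and $\epsilon\ge0$, every $\epsilon$-Mean-Field (coarse) correlated equilibrium is an $(\epsilon+C/\sqrt N)$-(coarse) correlated equilibrium of the $N$-player game.
\end{theorem}

\begin{proof}
Call $y=(\pi,x)\in\Y=\Pi\times\X$ a \emph{type}. For $m\in\Delta(\Y)$ with state marginal $\mu$, the reward of $y$, the law of its next type, and the next population are
\[
    R_t(y,m)=r(x,\pi_t(x),\mu),\quad
    P_t(y,m)=\delta_\pi\otimes p(\cdot\mid x,\pi_t(x),\mu),\quad
    \Phi_t(m)=\sum_{y}m(y)P_t(y,m).
\]
The value of type $y$ in an infinite population $m$ is given by $V_T=0$ and
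\begin{equation}\label{eq:value}
    V_t(y,m)=R_t(y,m)+\E_{y'\sim P_t(y,m)}\,V_{t+1}(y',\Phi_t(m)).
\end{equation}
The functions $V_t(y,\cdot)$ are built from bounded Lipschitz maps by finitely many sums, products and compositions. They therefore have a common Lipschitz constant $L$, which depends only on the game.

Fix $u$ and $\nu$. In the $N$-player game, let $Y^i_t$ consist of the policy that player $i$ actually uses and their state at time $t$. Define the empirical distribution of types and its one-step forecast by
\[
    m_t=\frac1N\sum_i\delta_{Y^i_t},\qquad \bar m_0=\nu\otimes\mu_0,\qquad \bar m_{t+1}=\Phi_t(m_t).
\]
Applying $\Phi_0,\Phi_1,\dots$ in turn to $\nu\otimes\mu_0$ produces the laws of $(\pi,X_t)$ that define $\mu(\nu)$. Thus $G(u,\nu)=\E V_0(Y^1_0,\bar m_0)$.

Given the types up to time $t$, the $Y^i_{t+1}$ are independent with laws $P_t(Y^i_t,m_t)$, and these laws average to $\bar m_{t+1}$. In particular, \eqref{eq:value} gives
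\[
    \E R_t(Y^1_t,m_t)=\E V_t(Y^1_t,m_t)-\E V_{t+1}(Y^1_{t+1},\bar m_{t+1}).
\]
The left-hand sides sum to $G^N(u,\nu)$, so
\begin{equation}\label{eq:identity}
    \boxed{\;G^N(u,\nu)-G(u,\nu)=\sum_{t<T}\E\big[V_t(Y^1_t,m_t)-V_t(Y^1_t,\bar m_t)\big].\;}
\end{equation}
Each term is at most $L\,\E\|m_t-\bar m_t\|\le L\eta_N$ in absolute value. This follows from Lemma~\ref{lem:var} with $Z_i=\delta_{Y^i_t}$: use~(b) for $t=0$, and~(a) conditionally on the earlier types for $t\ge1$. Hence~\eqref{eq:loss} is at most $2LT\eta_N\le5LT/\sqrt N$.
\end{proof}

\begin{remark}
The empirical play of a continuous-time learning algorithm is typically not a finite sum of Dirac masses. Theorem~\ref{thm:main} improves its $N$-player guarantee from $N^{-1/4}$ to $N^{-1/2}$, with a constant that does not grow with learning time.
\end{remark}

\subsection{Comparison With Earlier Proofs}

The proof in~\cite[Appendix~C]{muller} conditions on the number of players using each policy, and runs a joint induction on the error of each subpopulation and of the whole population. It then revisits the induction to account for the deviator. Normalizing the subpopulations introduces factors $1/\nu(\pi)$. For general devices these require a further truncation of rare policies, which causes the exponent $1/4$. Above, $\nu$ enters only as an argument of $V_0$, and no such factor appears.

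The shortest alternatives we know are the forward argument used for Nash equilibria~\cite{ygh,yh} and the coupling argument~\cite{sznitman}. Either can be adapted to types, so the uniform rate is not out of their reach. The first, as laid out in~\cite[Appendix~B.3]{yh}, bounds the accumulated error of the empirical flow, then the error in the law of the deviator, then the error in payoffs. The second builds $N$ independent copies of the players, couples their moves to the true ones, solves a Gronwall recursion for the probability of disagreement, and converts the result into payoffs.

Identity~\eqref{eq:identity} replaces these stages. It compares the population only with its own forecast from the previous step, so there is no accumulated error to estimate. The same variable $Y^1_t$ appears on both sides of each difference, so the law of the deviator is never estimated either. The only stability fact needed is that sums, products and compositions of bounded Lipschitz maps are Lipschitz.

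\section{Properties of the Optimality Bound}\label{sec:properties}

We now examine the rate in Theorem~\ref{thm:main}, its dependence on the regularity of the game, and the size of the constant.

\subsection{Tightness}

\begin{example}[Betting on an imbalance]
Take $T=1$, $\X=\A=\{0,1\}$, $\mu_0$ uniform and $r(x,a,\mu)=a\,|\mu(1)-\frac12|$. All Mean-Field payoffs vanish, so always recommending action $0$ is an exact correlated equilibrium. With $N$ players, the constant deviation to action $1$ gains $\E|\xi|/(2N)$, where $\xi$ is a sum of $N$ independent uniform signs. H\"older's inequality gives $N^3=(\E\xi^2)^3\le(\E|\xi|)^2\,\E\xi^4\le3N^2(\E|\xi|)^2$. The gain is thus at least $1/\sqrt{12N}$, and the rate $N^{-1/2}$ is optimal for both equilibrium notions.
\end{example}

\subsection{Continuous and Smooth Games}

Identity~\eqref{eq:identity} uses no regularity, so it applies to other classes of games. Part~(a) below is a uniform analogue of~\cite[Section~7]{campi}. Part~(b) is an analogue of the $1/N$ estimates of~\cite{bhk,glm}, and like them rests on a Taylor expansion.

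\begin{proposition}
The loss~\eqref{eq:loss} is
\begin{itemize}
    \item[(a)] $o(1)$ if $r$ and $p$ are continuous in $\mu$;
    \item[(b)] $O(1/N)$ if $r$ and $p$ extend to $C^2$ functions of $\mu\in\mathbb{R}^\X$.
\end{itemize}
\end{proposition}
\begin{proof}
(a) The functions $V_t(y,\cdot)$ are continuous on a compact set. For each $\alpha>0$ there is thus $L_\alpha$ such that $|V_t(y,m)-V_t(y,m')|\le\alpha+L_\alpha\|m-m'\|$ for all $t,y,m,m'$. By~\eqref{eq:identity}, the loss is at most $2T(\alpha+L_\alpha\eta_N)$.

(b) The functions $V_t(y,\cdot)$ are now $C^2$. By Taylor's formula and Lemma~\ref{lem:var}, term $t$ of~\eqref{eq:identity} equals
\[
    \E\,\langle\nabla_m V_t(Y^1_t,\bar m_t),\,m_t-\bar m_t\rangle+O(\eta_N^2),
\]
uniformly in $u$ and $\nu$. Condition on $Y^1_t$ and on all types before time $t$. The gradient is then fixed and bounded. The mean of $m_t-\bar m_t$ is $(\delta_{Y^1_t}-q)/N$, where $q=P_{t-1}(Y^1_{t-1},m_{t-1})$ for $t\ge1$ and $q=\bar m_0$ for $t=0$. The linear term is therefore $O(1/N)$ as well.
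\end{proof}

\subsection{An Explicit Constant}

The space of types is large, but its size need not enter the bound. The following estimate is proved in Appendix~\ref{app:constant}.

\begin{proposition}\label{prop:constant}
Assume that $|r|\le R_M$, that $r$ is $\gamma_r$-Lipschitz in $\mu$, and that $\|p(\cdot\mid x,a,\mu)-p(\cdot\mid x,a,\mu')\|_1\le\gamma_p\|\mu-\mu'\|$ for all $x,a,\mu,\mu'$. Then, for all $u$ and $\nu$,
\[
    |G^N(u,\nu)-G(u,\nu)|\le(\gamma_r+R_M)\,T^2(1+\gamma_p)^T\,\eta_N .
\]
\end{proposition}

Exponential growth in the horizon cannot be avoided in general, even for Nash equilibria~\cite{ygh}.

\begin{remark}
The estimate from which earlier proofs start is a special case. The reward $\|\mu-\mu_t(\nu)\|$ at time $t$ has $G(u,\nu)=0$, so $\sum_t\E\|\mu^N_t-\mu_t(\nu)\|=O(N^{-1/2})$ uniformly in $u$ and $\nu$. The displays of~\cite{muller} write the $N$-player payoff as $J$ evaluated at the random flow $\mu^N$. Since $J(\pi,\cdot)$ is Lipschitz, being a polynomial in the values of $r$ and $p$, Theorem~\ref{thm:main} also holds if that notation is taken as the definition.
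\end{remark}

\section{Conclusion}

Once policies are part of the state, the difference between $N$-player and Mean-Field payoffs is a sum of $T$ one-step sampling errors. This proves the optimality theorem of~\cite{muller} and gives the optimal rate for every correlation device. It would be interesting to extend the identity to mediators who revise their recommendations during play.

\appendix

\section{Proof of Proposition~\ref{prop:constant}}\label{app:constant}

We bound term $t$ of~\eqref{eq:identity}. Start two infinite populations at time $t$ from $m_t$ and $\bar m_t$, move them by $\Phi_t,\Phi_{t+1},\dots$, and let $\lambda_s$ and $\bar\lambda_s$ be their state marginals at time $s\ge t$. For a player of type $y$ at time $t$, let $K_s(y)$ and $\bar K_s(y)$ be the laws of their state at time $s$ against these two flows. Then $\lambda_s=\sum_ym_t(y)K_s(y)$ and $\bar\lambda_s=\sum_y\bar m_t(y)\bar K_s(y)$. Put
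\[
    d_s=\|\lambda_s-\bar\lambda_s\|,\qquad D_s=\gamma_p\sum_{t\le k<s}d_k .
\]
Markov kernels do not increase $\ell_1$ distances, so $\|K_s(y)-\bar K_s(y)\|_1\le D_s$ by induction on $s$. It follows that
\[
    |V_t(y,m_t)-V_t(y,\bar m_t)|\le\sum_{s=t}^{T-1}(\gamma_rd_s+R_MD_s),
    \qquad
    d_s\le D_s+\Big\|\frac1N\sum_i\bar K_s(Y^i_t)-\bar\lambda_s\Big\|.
\]
The map $\bar K_s$ is determined by the types before time $t$. Conditionally on them, Lemma~\ref{lem:var} with $Z_i=\bar K_s(Y^i_t)$ bounds the mean of the last norm by $\eta_N$. Hence $\E d_s\le\eta_N+\E D_s$, and
\[
    \eta_N+\E D_{s+1}\le(1+\gamma_p)(\eta_N+\E D_s).
\]
Since $D_t=0$, both $\E d_s$ and $\E D_s$ are at most $(1+\gamma_p)^T\eta_N$. Summing over $s$ and $t$ gives the result. \qed

\section{On the No-Regret Property of Online Mirror Descent}\label{app:omd}

Let $h:\Delta(\A)\to\mathbb{R}$ be continuous and strongly convex, and let $h^*(w)=\max_{q\in\Delta(\A)}[\langle w,q\rangle-h(q)]$. At learning time $\tau$, Online Mirror Descent plays the stochastic policy
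\[
    \pi^\tau_t(\cdot\mid x)=\nabla h^*(W^\tau_t(x,\cdot)),\qquad W^\tau=\int_0^\tau Q^s\,ds,
\]
where $Q^s$ is the action-value function of $\pi^s$ against the flow $\mu^s$ that $\pi^s$ generates. Its external regret is $\max_{\pi\in\Pi}\int_0^\tau[J(\pi,\mu^s)-J(\pi^s,\mu^s)]\,ds$. The theorem of~\cite[Section~7.2]{muller} states that this is bounded in $\tau$ for every game. Its proof treats the state distribution of $\pi$ as constant in learning time, which is justified when $p$ does not depend on $\mu$. That restriction cannot simply be dropped.

\begin{proposition}
(a) If $p$ does not depend on $\mu$, the regret is at most $T(\max h-\min h)$.

(b) There is a game with $r$ and $p$ affine in $\mu$ in which, for the entropy regularizer, the regret grows linearly in $\tau$.
\end{proposition}
\begin{proof}
(a) We follow the state-by-state argument of~\cite{ekm}. Let $A^s_t(x,a)=Q^s_t(x,a)-\langle\pi^s_t(\cdot\mid x),Q^s_t(x,\cdot)\rangle$. The chain rule and the definition of $h^*$ give
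\[
    \int_0^\tau A^s_t(x,a)\,ds=W^\tau_t(x,a)-h^*(W^\tau_t(x,\cdot))+h^*(0)\le h(\delta_a)-\min h.
\]
Telescoping the value function of $\pi^s$ along a trajectory of $\pi$, as in~\cite{kl}, gives $J(\pi,\mu^s)-J(\pi^s,\mu^s)=\sum_{t<T}\E A^s_t(X_t,\pi_t(X_t))$. The law of $X_t$ does not depend on $s$, so we may integrate under the expectation.

(b) Take $T=4$, states $\{o,1,2,3,b,e\}$, actions $\{1,2,3\}$, and
\[
    M=\begin{pmatrix}0&-2&1\\2&0&-1\\-1&1&0\end{pmatrix}.
\]
This matrix is antisymmetric, and its kernel is spanned by $q^*=(\frac14,\frac14,\frac12)$. Players start at $o$, where action $i$ leads to state $i$. At state $i$, whatever their action, they receive $\sum_jM_{ij}\mu(j)$ and move to $b$ with probability $\mu(1)$, and to $e$ otherwise. At $b$, action $1$ pays $\mu(b)-c$, with $c$ chosen below. All other rewards are zero, and both $b$ and $e$ lead to $e$.

Let $q=q(\tau)$ be the action distribution at $o$. States $1,2,3$ have the same continuation value, so for every $c$ we have $\dot q_i=q_i(Mq)_i$, with $q(0)$ uniform. This is a zero-sum replicator equation, whose analysis is classical~\cite{hs}. The strictly concave function $\sum_iq^*_i\log q_i$ is conserved. Its level set through $q(0)$ is a closed curve without rest points, so $q$ is periodic. Averaging $\frac{d}{d\tau}\log q_i=(Mq)_i$ over a period shows that $q$ has time average $q^*$. Since $q_1(0)\ne\frac14$, the variance $v$ of $q_1$ over a period is positive.

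Set $c=\frac14+2v$. The mass at $b$ at game time $2$ is $q_1$, and $\int_0^\tau(q_1-c)\,ds\to-\infty$. The probability of action $1$ at $b$ therefore tends to $0$. Since $q^\top Mq=0$, the payoff of the algorithm also tends to $0$. The policy that always plays action $1$ earns $(Mq)_1+q_1(q_1-c)$, whose time average is $v+\frac1{16}-\frac c4=\frac v2>0$.
\end{proof}

\end{document}
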